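# Vertex Cover by Sampling: A Short Proof of an $O^*(1.251^k)$ Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that VERTEX COVER has a randomized algorithm running in $O^*(1.251^k)$ time on general graphs and in $O^*(1.243^k)$ time on graphs of maximum degree 5. This implies the headline $O^*(1.25281^k)$ bound of Clinch, Gaspers, He, Mackenzie and Zhang, as well as their bounds for maximum degree 5 and 6. Their proof rests on computer-generated branching rules. Ours uses one double-counting argument, together with an unchanged intermediate result of Harris and Narayanaswamy, whose algorithms their proof also uses. We do not reprove their bounds for maximum degree 3 and 4.

## 1 Introduction

Recent improvements to branching algorithms have come from ever larger case analyses, lately carried out by computer. We show that for VERTEX COVER on general graphs the latest improvement can instead be obtained from a single rule: pick a vertex uniformly at random and leave it out of the cover.

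The reason is a trade-off. Fix a maximum independent set $I$. A vertex outside $I$ with only one neighbor in $I$ can be swapped into $I$, so it is one more correct guess. Every other vertex outside $I$ sends at least two edges to $I$, which raises the degrees in $I$ and hence the reward for a correct guess. When $I$ is small relative to the cover, these two effects together pay for the guess. When $I$ is large, the cover size is close to the linear programming (LP) bound, and a known algorithm is already fast.

**The Vertex Cover problem**

An instance consists of a graph $G$ and an integer $k\ge 0$, and asks whether some set of at most $k$ vertices meets every edge. Chen, Kanj and Xia [3] solved the problem in $O^*(1.2738^k)$ time. Harris and Narayanaswamy [8] reached $O^*(1.25284^k)$ by combining branching above the LP bound [11] with algorithms for INDEPENDENT SET on graphs of bounded degree [14, 15]. Clinch et al. [4] lowered the base to $1.25281$ using randomization.

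Gaspers [7] reports two recent preprints, by OpenAI and by Anthropic, that claim to refute the Exponential Time Hypothesis. Such a refutation would give a $2^{o(k)}$ algorithm [10, Theorem 5.3] and supersede every bound discussed here. We have not checked these preprints and do not use them.

**Key contributions**

1. **A counting lemma.** We bound from below a degree-weighted count of the vertices that lie in some maximum independent set (Lemma 3).
2. **A sampling algorithm.** We use this bound to pass from a running time in terms of $k$ and the LP gap to one in terms of $k$ alone (Lemma 4).
3. **Running times.** We derive the bounds in Table 1 (Theorem 5). The arithmetic can be checked by hand.

| Max. degree | Harris–Narayanaswamy [8] | Clinch et al. [4] | This paper |
|---|---|---|---|
| unbounded | $O^*(1.25284^k)$ | $O^*(1.25281^k)$ | $O^*(1.251^k)$ |
| $\Delta\le 6$ | $O^*(1.25214^k)$ | $O^*(1.25210^k)$ | $O^*(1.251^k)$ |
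| $\Delta\le 5$ | $O^*(1.24394^k)$ | $O^*(1.24382^k)$ | $O^*(1.243^k)$ |

**Table 1** Running times for VERTEX COVER. The last two columns are randomized.

*Remarks.* We do not recover all of [4]. That paper also obtains $O^*(1.07625^n)$ and $O^*(1.13132^k)$ for maximum degree 3, and $O^*(1.13735^n)$ and $O^*(1.21103^k)$ for maximum degree 4. Our route to the general bound bypasses these four results and does not prove them.

**Comparison to prior work**

*(i) The earlier proof.* The general bound of [4] is derived in three stages. A program generates branching rules for 19 classes of subcubic graphs. The analysis of the degree-4 algorithm of [14] is then redone with the new subroutine. Finally, the measures of the algorithms `Branch4` to `Branch8` from [8] are recomputed. Lemmas 3 and 4 replace all three stages.

*(ii) What we cite.* We use the Nemhauser–Trotter reduction and the published measures of the degree-5 and degree-6 algorithms of [8] (Lemma 2). These measures are proved by case analysis, but they are a proper part of the machinery behind [4]. On its own, Lemma 2 gives a worst-case bound of only about $1.284^k$. We need none of the later algorithms of [8].

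*(iii) Borrowed ideas.* Splitting on the ratio $n/k$ comes from [8, Lemma 10]. Sampling before calling a parameterized algorithm is the pattern of Monotone Local Search [5]. Our induction on the success probability is of the same kind as the randomized Measure & Conquer lemma of [4], though we prove what we need directly. Counting vertices with exactly one neighbor in an independent set is standard in local search [1, 9], and the same swap underlies mirror branching [6]. The trade-off between having many solutions and having a tightly constrained one is modeled on Paturi, Pudlák and Zane [13]. Our contribution is to apply this count to a degree-weighted sampling step.

**Roadmap**

Section 2 fixes notation and states the two results we cite. Section 3 proves the counting lemma, and Section 4 gives the algorithm. Section 5 chooses the constants, and Section 6 describes where the method stops.

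## 2 Preliminaries

**Graph theory**

Graphs are finite and simple. We write $n$ for the number of vertices of $G$, $\Delta(G)$ for its maximum degree, and $N[v]$ for the closed neighborhood of $v$. Let $\mathtt{VC}(G)$ be the size of a minimum vertex cover, and let $\alpha(G)=n-\mathtt{VC}(G)$ be the size of a maximum independent set. The *corona* $\operatorname{cor}(G)$ is the union of all maximum independent sets [2].

Adding $N(v)$ to a vertex cover of $G-N[v]$ gives a vertex cover of $G$. Hence

$$\mathtt{VC}(G)\le \deg(v)+\mathtt{VC}(G-N[v]),\qquad\text{with equality if } v\in\operatorname{cor}(G). \tag{1}$$

For the equality, note that a minimum vertex cover avoiding $v$ contains all of $N(v)$.

**The LP relaxation**

Let $\mathtt{LP}(G)$ be the minimum of $\sum_v y_v$ over all $y\in[0,1]^{V(G)}$ with $y_u+y_v\ge1$ for every edge $uv$. Clearly $\mathtt{LP}(G)\le\mathtt{VC}(G)$. The notation $O^*$ omits factors polynomial in the input size.

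▶ **Lemma 1** (Nemhauser and Trotter [12]). *Given $G$, one can compute in polynomial time an induced subgraph $G'$ and an integer $t\ge0$ such that $\mathtt{VC}(G)=\mathtt{VC}(G')+t$ and $\mathtt{LP}(G')=|V(G')|/2$.*

▶ **Lemma 2** (Harris and Narayanaswamy [8]). *For each pair $(a,b)$ below, a deterministic polynomial-space algorithm decides, for any graph $G$ and integer $k\ge\mathtt{LP}(G)$, whether $\mathtt{VC}(G)\le k$ in time*

$$O^*\big(e^{\,a(k-\mathtt{LP}(G))+bk}\big).$$

| $a$ | $b$ | Algorithm in the full version of [8] |
|---|---|---|
| $0.379406$ | $0.097471$ | `Branch5-3` |
| $0.254135$ | $0.137360$ | `Branch6-1` (Proposition 60) |
| $0.166944$ | $0.166214$ | `Branch6` (Theorem 59) |

## 3 Counting Correct Guesses

By (1), leaving a vertex $u\in\operatorname{cor}(G)$ out of the cover is a correct guess, and it lowers the parameter by $\deg(u)$. For a target running time of $x^k$, such a guess is worth a factor $x^{\deg(u)}$. The next lemma bounds the total worth of all correct guesses.

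▶ **Lemma 3.** *Let $G$ be a graph, and let $x\ge1$ and $B,C\ge0$ satisfy*

$$(1+p)\,x^d\;\ge\;B(d+p)-C\qquad\text{for all integers }0\le p\le d\le\Delta(G). \tag{2}$$

*Then*

$$\sum_{u\in\operatorname{cor}(G)}x^{\deg(u)}\;\ge\;2B\cdot\mathtt{VC}(G)-C\cdot\alpha(G).$$

**Proof.** Among the maximum independent sets, let $I$ be one with the smallest degree sum. For $v\in I$, let $P(v)$ be the set of vertices outside $I$ whose only neighbor in $I$ is $v$. Put $p(v)=|P(v)|$, so that $p(v)\le\deg(v)$.

Each of the $\mathtt{VC}(G)$ vertices outside $I$ has a neighbor in $I$, because $I$ is maximal. The sum below counts such a vertex once for each of its neighbors in $I$, and once more if there is only one. Therefore

$$\sum_{v\in I}\big(\deg(v)+p(v)\big)\;\ge\;2\,\mathtt{VC}(G). \tag{3}$$

If $u\in P(v)$, then $(I\setminus\{v\})\cup\{u\}$ is again a maximum independent set. So $u\in\operatorname{cor}(G)$, and $\deg(u)\ge\deg(v)$ by the choice of $I$. The sets $\{v\}\cup P(v)$ for $v\in I$ are pairwise disjoint, and hence

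$$\sum_{u\in\operatorname{cor}(G)}x^{\deg(u)}\;\ge\;\sum_{v\in I}\big(1+p(v)\big)x^{\deg(v)}\;\ge\;\sum_{v\in I}\Big(B\big(\deg(v)+p(v)\big)-C\Big).$$

Now apply (3) and $|I|=\alpha(G)$. ◀

## 4 Sampling Algorithm

Algorithm 1 depends on rational constants $x>1$ and $\gamma>1$, and on a pair $(a,b)$ from Lemma 2. It samples vertices while $n\le\gamma k$. Once $n>\gamma k$, it calls the algorithm of Lemma 2, but only with a probability small enough to keep the expected running time polynomial.

**Algorithm 1** `Trial`$(G,k)$

1. Compute $G'$ and $t$ by Lemma 1. Set $G\leftarrow G'$, $k\leftarrow k-t$ and $n\leftarrow|V(G')|$.
2. If $n>2k$, return No.
3. If $n=0$, return Yes.
4. If $n>\gamma k$, then with probability $x^{-k}$ return the answer of the algorithm of Lemma 2 on $(G,k)$, and with the remaining probability return No.
5. Choose a vertex $v$ uniformly at random and return `Trial`$(G-N[v],\,k-\deg(v))$.

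▶ **Lemma 4.** *Let $\mathcal G$ be a class of graphs closed under vertex deletion. Suppose that*

- **(S)** *every $G\in\mathcal G$ with $n\le\gamma\cdot\mathtt{VC}(G)$ satisfies $\sum_{u\in\operatorname{cor}(G)}x^{\deg(u)}\ge n$, and*
- **(M)** $a(1-\gamma/2)+b\le\ln x$.

*Then VERTEX COVER on $\mathcal G$ has a randomized polynomial-space algorithm with running time $O^*(x^k)$. It rejects every no-instance and accepts every yes-instance with probability at least $2/3$.*

**Proof.** We establish three properties of `Trial`.

*It returns Yes only if $\mathtt{VC}(G)\le k$.* Line 1 produces an equivalent instance. In line 3 the graph is empty, and $k\ge0$ by line 2. In line 4 a Yes comes from an exact algorithm. For line 5, use (1) and induction.

*Its expected running time is polynomial.* Each recursive call has fewer vertices, and the algorithm of Lemma 2 is called at most once. At such a call we have $\mathtt{LP}(G)=n/2$ and $\gamma k<n\le2k$, so

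$$0\le k-\mathtt{LP}(G)\le(1-\gamma/2)k.$$

By (M), the call takes $O^*(x^k)$ time, and it is made with probability $x^{-k}$. All probabilities are rational numbers of polynomial bit length, so they can be sampled with fair coins in expected polynomial time.

*If $G\in\mathcal G$ and $k=\mathtt{VC}(G)$, it returns Yes with probability at least $x^{-k}$.* We use induction on the number of vertices. Line 1 preserves both hypotheses and does not increase $k$, so it suffices to prove the bound for the reduced instance. Line 2 does not apply, since $n/2=\mathtt{LP}(G)\le k$. If line 3 or line 4 applies, the bound is immediate.

Otherwise $0<n\le\gamma k$. For each $v\in\operatorname{cor}(G)$, equation (1) gives $k-\deg(v)=\mathtt{VC}(G-N[v])$, so the induction hypothesis applies to the recursive call. By (S), the probability of Yes is at least

$$\frac1n\sum_{v\in\operatorname{cor}(G)}x^{-(k-\deg(v))}\;=\;x^{-k}\cdot\frac1n\sum_{v\in\operatorname{cor}(G)}x^{\deg(v)}\;\ge\;x^{-k}.$$

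To decide an instance $(G,k)$, we run `Trial`$(G,j)$ independently $\lceil2x^j\rceil$ times for each $j\in\{0,\dots,k\}$, and accept if some run returns Yes. No-instances are never accepted. On a yes-instance, the runs with $j=\mathtt{VC}(G)$ all fail with probability at most $e^{-2}$.

The expected total time is $O^*(x^k)$, and we stop and reject once ten times this bound has elapsed. By Markov's inequality, the error probability is then at most $e^{-2}+1/10<1/3$. All runs reuse the same polynomial space. ◀

## 5 Running Time Analysis

It remains to choose the constants.

▶ **Theorem 5.** *VERTEX COVER has a randomized polynomial-space algorithm with one-sided error that runs in $O^*(1.251^k)$ time. On graphs of maximum degree at most 5, the time can be reduced to $O^*(1.243^k)$.*

**Proof.** We check conditions (S) and (M) of Lemma 4. When checking (S), we write $\tau=\mathtt{VC}(G)$ and $\alpha=\alpha(G)$, so that $n=\tau+\alpha$.

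*General graphs.* Take $x=1.251$ and $\gamma=1.31$. The function $x^d-d$ is convex, and its values at $d=6,7,8$ are $-2.166\ldots$, $-2.204\ldots$ and $-2.001\ldots$. Hence $x^d\ge d-2.21$ for every integer $d$. Since also $px^d\ge p$, inequality (2) holds with $B=1$ and $C=2.21$.

If $n\le1.31\tau$, then $\alpha\le0.31\tau$, so $3.21\alpha\le\tau$. Lemma 3 now gives (S):

$$\sum_{u\in\operatorname{cor}(G)}x^{\deg(u)}\;\ge\;2\tau-2.21\alpha\;\ge\;\tau+\alpha=n.$$

The third pair of Lemma 2 gives (M):

$$0.166944\cdot0.345+0.166214\;<\;0.2239\;<\;\ln1.251.$$

*Maximum degree 5.* Take $x=1.243$ and $\gamma=1.37$, so that $x^3>1.9$, $x^4>2$ and $x^5>2.9$. Inequality (2) holds with $B=2$ and $C=7.1$:

- For $d\le2$, its right side is at most $0.9$ and its left side is at least $1$.
- For $d=3$, we have $1.9(1+p)\ge2p-1.1$ because $p\le3$.
- For $d\in\{4,5\}$, add the inequalities $x^d\ge2d-7.1$ and $px^d\ge2p$.

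If $n\le1.37\tau$, then $\alpha\le0.37\tau$, so $8.1\alpha\le3\tau$. Lemma 3 gives (S):

$$\sum_{u\in\operatorname{cor}(G)}x^{\deg(u)}\;\ge\;4\tau-7.1\alpha\;\ge\;\tau+\alpha=n.$$

The first pair of Lemma 2 gives (M):

$$0.379406\cdot0.315+0.097471\;<\;0.2170\;<\;\ln1.243.$$

Lemma 4 now yields both algorithms. ◀

▶ **Remark 6.** To recover the bounds of [4] for general graphs and for maximum degree 6, the simplest degree-6 routine of [8], `Branch6-1`, is already enough. Take $x=1.252$, $\gamma=1.314$, $B=1$ and $C=2.18$. The integer minimum of $x^d-d$ is $x^7-7=-2.177\ldots$, and $3.18\cdot0.314<1$, so (S) follows as above. Condition (M) holds for the second pair of Lemma 2, since

$$0.254135\cdot0.343+0.137360<0.2246<\ln1.252.$$

This gives a running time of $O^*(1.252^k)$.

## 6 Conclusion

Every vertex of a minimum cover either sends two edges to the complementary independent set or can be swapped into it. This fact makes uniform sampling efficient whenever $n\le1.31k$, and the remaining instances are close enough to the LP bound for an existing algorithm. The bounds of [4] for general graphs and for maximum degree 5 and 6 follow, with smaller bases and without computer search.

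The argument does not reach their bounds for maximum degree 3 and 4. For degree 4 and $x=1.21103$, our count yields (S) only up to about $n=1.44k$, while the measures of [8] are small enough only from about $n=1.49k$. For subcubic graphs the hard ratio is near $n=5k/3$, where (3) need not force any swaps. A count that also exploits swaps along longer alternating paths or cycles is a natural candidate for these cases.
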